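\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{mthm}{Main Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\vp}{\varepsilon}
\newcommand{\Sz}{\operatorname{Sz}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\spa}{\operatorname{span}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[The embedding theorem of Zippin and Schlumprecht]
{A short proof of the Embedding Theorem of Zippin and Schlumprecht}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schlumprecht showed that a Banach space $X$ with separable dual embeds into a
space $W$ which has a shrinking basis and the same Szlenk index as $X$. If $X$
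is reflexive, then so is $W$, and the duals also have equal Szlenk indices. If
$X$ has the $w^*$-Unconditional Tree Property, then the basis is unconditional.
We give a short proof of the full statement. The basis is obtained in one step
from a sequence of finite covers of the dual ball, and the Szlenk indices are
computed directly from their definition.
\end{abstract}

\keywords{Zippin's theorem, shrinking basis, Szlenk index, asymptotic games}
\subjclass[2020]{46B03, 46B10, 46B15}
\maketitle
\tableofcontents

\section{Introduction}\label{S:1}

The following theorem of Zippin, published in 1988, settled problems raised by
Pe\l czy\'nski and by Lindenstrauss and Tzafriri.

\begin{thm}\label{T:1.1}\cite{Z}
If $X^*$ is separable, then $X$ is isomorphic to a subspace of a space with a
shrinking basis. If $X$ is also reflexive, that space can be taken reflexive.
\end{thm}

A second proof is due to Ghoussoub, Maurey and Schachermayer \cite{GMS}. Bounds
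for the Szlenk index of the larger space in terms of the Szlenk index $\Sz(X)$
were found in \cite{Bo,OSZ,FOSZ,Ca1}, and Johnson and Zheng \cite{JZ1,JZ2}
determined when the basis can be made unconditional. Schlumprecht then gave one
construction which covers the unconditional case and does not increase the
index at all. His result is the subject of this note. The Szlenk index and the
tree property are defined in Sections \ref{S:4} and \ref{S:6}.

\begin{mthm}[Schlumprecht \cite{Sch}]
For every Banach space $X$ with separable dual there are a Banach space $W$ with
a shrinking basis $(e_n)$ and an isomorphic embedding of $X$ into $W$ with the
following properties.
\begin{enumerate}
\item[a)] $\Sz(W)=\Sz(X)$.
\item[b)] When $X$ is reflexive, $W$ is reflexive too, and $\Sz(W^*)=\Sz(X^*)$.
\item[c)] When $X$ has the $w^*$-Unconditional Tree Property, $(e_n)$ is an
unconditional basis.
\end{enumerate}
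\end{mthm}

We know of no proof of the full statement other than the one in \cite{Sch}.
Among later isometric versions of Theorem \ref{T:1.1}, Kurka's \cite{Ku} uses
interpolation and Barroso's \cite{Ba} is an adaptation of \cite{Sch}. The
argument in \cite{Sch} blocks a Markushevich basis several times, builds a
space with a finite dimensional decomposition, and enlarges it to a space with
a basis. Each property is checked for both spaces. The Szlenk indices are
handled by means of weakly null trees, Schreier families, a Ramsey theorem and
repeated averages. Part (c) needs a further theorem, which converts winning
strategies into blockings.

The proof below needs none of these tools. We attach the coordinates directly
to a strategy, in the following sense. A \emph{strategy} on $X$ is a map
$\sigma$ which assigns a finite dimensional subspace
$\sigma(f_1,\dots,f_k)\subset X$ to each nonempty finite sequence
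$(f_1,\dots,f_k)$ in the unit sphere $S_{X^*}$. A sequence $(f_k)$ in $S_{X^*}$
\emph{obeys} $\sigma$ if $f_l$ vanishes on $\sigma(f_1,\dots,f_k)$ whenever
$1\le k<l$. By a \emph{chain} of a partial order we mean a totally ordered
subset, possibly empty.

\begin{thmA}
Let $\sigma$ be a strategy on a separable, infinite dimensional Banach space
$X$. There are a sequence $(y_n)\subset S_{X^*}$, a dense subspace $D\subset X$
and a strict partial order $\prec$ on $\N$, contained in the usual order, with
the following properties.
\begin{enumerate}
\item[(A1)] For each $m$ we have $m\prec n$ for all large $n$.
\item[(A2)] For each chain $\{n_1<n_2<\dots\}$ the sequence $(y_{n_k})$ obeys
$\sigma$.
\item[(A3)] If $x\in D$, then $y_n(x)=0$ for all large $n$, and there is a
scalar sequence $(a_n)$, supported on a finite chain, such that
\[
\sum_n a_ny_n(x)\ge\frac{\|x\|}6\quad\text{and}\quad
\Big\|\sum_{n\in I}a_ny_n\Big\|\le1\ \text{ for all intervals $I\subset\N$.}
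\]
\end{enumerate}
\end{thmA}

The $y_n$ will be the coordinates of the embedding. Our second tool is a form
of \cite[Theorem C]{Sch}, a result which Causey \cite{Ca2} extended to convex
hulls in arbitrary dual spaces; see also \cite{LPR}. We prove it here by a short
induction.

\begin{thmB}
Let $V$ be a separable Banach space and let $K\subset B_{V^*}$ be a
$w^*$-compact set with $\|v\|=\sup_{f\in K}f(v)$ for all $v\in V$. If
$\Sz(K)\le\omega^\alpha$ for an ordinal $\alpha$, then $\Sz(V)\le\omega^\alpha$.
\end{thmB}

Several ideas are borrowed. From \cite{Sch} we take the plan of defining $W$ by
a norming set made of well separated sums of functionals, of comparing that set
with $B_{X^*}$ through the adjoint of the embedding, and of then applying
Theorem B. Giving each functional its own coordinate goes back to
\cite[Theorem 1.g.5]{LT}. The compactness step in Theorem A replaces the
blocking lemma of Johnson used in \cite[Section 3]{Sch}, which also rests on
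the $w^*$-compactness of $B_{X^*}$. The strategy in Section \ref{S:3} is a
version of the Johnson--Rosenthal selection of boundedly complete $w^*$-basic
sequences \cite{JR}; see \cite{DF} for trees. The proofs of Theorem B in
\cite{Sch,Ca2} use iterated averages, and so does ours. Games of the type used
in Section \ref{S:6} come from \cite{OS}, and the device of playing winning
strategies one after another is used in \cite[Section 6]{Sch}. The
simplification comes from Theorem A, from the counting argument in Lemma
\ref{L:4.1}, and from the direct induction in Proposition \ref{P:5.2}.

Section \ref{S:2} contains the proof of Theorem A. In Section \ref{S:3} we
define $W$ and obtain Theorem \ref{T:1.1}. Theorem B is proved in Section
\ref{S:4}, the indices of $W$ and $W^*$ are computed in Section \ref{S:5}, and
Section \ref{S:6} deals with part (c). Besides textbook functional analysis we
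quote only the basic properties of the Szlenk index listed in Section \ref{S:4}
and the determinacy of open games. As in \cite{Sch}, scalars are real. If $X$ is
finite dimensional one takes $W=X$, so from now on $X$ is infinite dimensional.

\section{Strategies and Norming Chains}\label{S:2}

For $f\in X^*$ and a subspace $E\subset X$ we write $\|f\|_E$ for the norm of
$f|_E$. By the Hahn--Banach Theorem, $\|f\|_E=\dist(f,E^\perp)$. If $E$ is finite
dimensional, the seminorm $\|\cdot\|_E$ is $w^*$-continuous. We fix finite
dimensional subspaces $X_1\subset X_2\subset\dots$ whose union $D$ is dense
in $X$.

\begin{proof}[Proof of Theorem A]
We recursively divide $\{0\}\cup\N$ into consecutive nonempty finite intervals
$T_0=\{0\},T_1,T_2,\dots$, called \emph{levels}. To each $n$ we attach a
functional $u_n\in\frac32B_{X^*}$ and a finite dimensional subspace
$E_n\subset X$ so that, for every $k$,
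\begin{equation}\label{E:cover}
B_{X^*}\subset\bigcup_{n\in T_k}\big\{f\in X^*:\|f-u_n\|_{E_n}<\tfrac12\big\}.
\end{equation}
Each $n\in T_{k+1}$ will also get a \emph{parent} $p(n)\in T_k$ and a functional
$y_n$ with
\begin{equation}\label{E:step}
y_n\in S_{X^*}\cap E_{p(n)}^\perp\quad\text{and}\quad u_n-u_{p(n)}\in\R y_n.
\end{equation}

Start with $u_0=0$ and $E_0=\{0\}$. Suppose that the levels up to $T_k$ are
complete, and put $M=\max T_k$. Given $f\in B_{X^*}$, use \eqref{E:cover} to
find $p\in T_k$ with $\dist(f-u_p,E_p^\perp)<\frac12$. Since
$E_p^\perp\ne\{0\}$, there are $y\in S_{X^*}\cap E_p^\perp$ and $u\in u_p+\R y$
with $\|f-u\|<\frac12$. In particular $\|u\|\le\frac32$. Let $E$ be the sum of
the finitely many spaces
\begin{equation}\label{E:spaces}
X_{k+1},\quad E_0,\dots,E_M,\quad\sigma(y_{m_1},\dots,y_{m_l},y)
\quad(l\ge0,\ 1\le m_1<\dots<m_l\le M).
\end{equation}
The set $\{g\in X^*:\|g-u\|_E<\frac12\}$ is $w^*$-open. It contains $f$, however
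large $E$ is, because $u$ approximates $f$ in norm. Hence finitely many of these
sets cover $B_{X^*}$. We list the corresponding quadruples $(p,y,u,E)$ as
$(p(n),y_n,u_n,E_n)$, $n\in T_{k+1}$. This completes the recursion.

For $m,n\in\N$ define
\[
m\prec n\iff m=p(n),\text{ or $n$ lies at least two levels above $m$.}
\]
If $m\prec n$, then $n$ lies at least one level above $m$. Thus $\prec$ is
transitive and contained in the usual order. Property (A1) holds because the
levels are finite.

If $m\prec n$, then $m$ equals $p(n)$ or lies on a lower level than $p(n)$. In
both cases $E_m\subset E_{p(n)}$, so $y_n$ vanishes on $E_m$. The elements of a
chain $\{n_1<n_2<\dots\}$ lie on distinct levels, so \eqref{E:spaces} gives
$\sigma(y_{n_1},\dots,y_{n_k})\subset E_{n_k}$. This proves (A2).

Finally let $x\in X_k$. By \eqref{E:step} and \eqref{E:spaces}, $y_n(x)=0$ for
$n>\max T_k$. Apply \eqref{E:cover} to an $f\in B_{X^*}$ with $f(x)=\|x\|$ to
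find $n\in T_k$ with $u_n(x)\ge\|x\|/2$. Put $n_k=n$ and $n_{j-1}=p(n_j)$ for
$j=k,\dots,1$. Then $\{n_1,\dots,n_k\}$ is a chain, and by \eqref{E:step} there
are scalars $b_i$ with $u_{n_j}=\sum_{i\le j}b_iy_{n_i}$ for $0\le j\le k$. The
difference of any two of these partial sums has norm at most $3$. So (A3) holds
with $a_{n_i}=b_i/3$ and all other coefficients equal to zero.
\end{proof}

\section{The space $W$ and Zippin's Theorem}\label{S:3}

From now on $X^*$ is separable. Let $(g_j)$ be a dense sequence in $X^*$ with
$g_1=0$. We fix a strategy $\sigma$ such that, for all
$f_1,\dots,f_k\in S_{X^*}$,
\begin{equation}\label{E:sigma}
\|h\|\le2\|h\|_{\sigma(f_1,\dots,f_k)}\quad\text{for all }
h\in\spa(f_1,\dots,f_k,g_1,\dots,g_k).
\end{equation}
Such strategies exist because the unit sphere of this span is compact. Nothing
else is required of $\sigma$ until Section \ref{S:6}. Let $(y_n)$, $D$ and
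$\prec$ be given by Theorem A, and put
\[
K=\Big\{a\in\R^\N:\supp(a)\text{ is a chain, and }
\Big\|\sum_{n\in I}a_ny_n\Big\|\le1\text{ for all finite intervals }I\Big\}.
\]
This is a closed symmetric subset of $[-1,1]^\N$. It contains the unit vectors
and is stable under restriction to intervals. Let $W$ be the completion of
$c_{00}$ under the norm
\[
\|w\|=\sup_{a\in K}\sum_na_nw_n .
\]
The unit vectors $(e_n)$ form a normalized bimonotone basis of $W$, with
coordinate functionals $(e_n^*)$. We identify elements of $W$ and $W^*$ with
their coefficient sequences. Then $K$ is a $w^*$-compact subset of $B_{W^*}$,
and $\|w\|=\sup_{a\in K}a(w)$ for all $w\in W$. In both $W$ and $W^*$ we denote
by $P_N$ and $R_N$ the restrictions to $[1,N]$ and to $(N,\infty)$. These are
projections of norm one.

For $x\in D$ put $Jx=\sum_ny_n(x)e_n$, which is a finite sum. The definition of
$K$ and (A3) give
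\[
\|x\|/6\le\|Jx\|\le\|x\|.
\]
Hence $J$ extends to an isomorphic embedding $J:X\to W$, given by the same
formula, and $(J^*a)(x)=\sum_na_ny_n(x)$ for $a\in W^*$ and $x\in X$.

\begin{lem}\label{L:3.1}
If $a\in W^*$ is supported on a chain, then $\|a\|\le4\|J^*a\|$ and
$\lim_N\|R_Na\|=0$.
\end{lem}

\begin{proof}
By (A1), $\supp(a)$ is contained in an infinite chain $\{n_1<n_2<\dots\}$. Put
$h=J^*a$ and $h_k=\sum_{i\le k}a_{n_i}y_{n_i}$. By (A2), $h$ and $h_k$ agree on
$\sigma(y_{n_1},\dots,y_{n_k})$. So \eqref{E:sigma}, applied to $h_k-g_j$,
yields
\[
\|h_k-g_j\|\le2\|h-g_j\|\quad\text{for }j\le k.
\]
For $j=1$ this says that $\|h_k\|\le2\|h\|$ for all $k$. Therefore
$a\in4\|h\|K$, which is the first claim. For general $j$ it gives
$\limsup_k\|h-h_k\|\le3\|h-g_j\|$, and thus $\|h-h_k\|\to0$. By the first claim,
$\|R_Na\|\le\|R_{n_k}a\|\le4\|h-h_k\|$ for $N\ge n_k$, and the second claim
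follows.
\end{proof}

\begin{prop}\label{P:3.2}
The basis $(e_n)$ is shrinking.
\end{prop}

\begin{proof}
Regard $W$ as a subspace of $C(K)$. By Lemma \ref{L:3.1}, every bounded block
sequence of $(e_n)$ tends to $0$ pointwise on $K$. By the Riesz Representation
Theorem and dominated convergence it is weakly null.
\end{proof}

For the reflexive case we show that, along any one chain, the elements of
$W^{**}$ look like elements of $X$.

\begin{lem}\label{L:3.3}
Let $X$ be reflexive, let $w\in B_{W^{**}}$ and let $A$ be a chain. Then there
is an $x\in4B_X$ with $y_n(x)=w(e_n^*)$ for all $n\in A$.
\end{lem}

\begin{proof}
Consider the functionals $J^*a$, where $a\in c_{00}$ and $\supp(a)\subset A$. By
Lemma \ref{L:3.1}, the map $J^*a\mapsto w(a)$ is well defined on this subspace
of $X^*$ and has norm at most $4$. Extend it to an element of $X^{**}=X$ of the
same norm, and note that $J^*e_n^*=y_n$.
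\end{proof}

Call a sequence $(a^i)$ in $K\cap c_{00}$ \emph{escaping} if
$\min\supp(a^i)\to\infty$. An escaping sequence is $w^*$-null in $W^*$.

\begin{prop}\label{P:3.4}
If $X$ is reflexive, then $W$ is reflexive.
\end{prop}

\begin{proof}
Let $w\in B_{W^{**}}$ and suppose that $\sum_nw(e_n^*)e_n$ is not a Cauchy
series. Since $K$ is norming and stable under restriction to intervals, there
are $\delta>0$ and an escaping sequence $(a^i)$ with $w(a^i)>\delta$ for all
$i$. By (A1) we may pass to a subsequence for which $A=\bigcup_i\supp(a^i)$ is
a chain. With $x$ as in Lemma \ref{L:3.3} we get $a^i(Jx)=w(a^i)>\delta$,
although $(a^i)$ is $w^*$-null. Hence the series converges in $W$. Its sum is
$w$, since the $e_n^*$ span a dense subspace of $W^*$ by Proposition
\ref{P:3.2}.
\end{proof}

At this point Theorem \ref{T:1.1} is proved.

\section{The Szlenk index of Norming Sets}\label{S:4}

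Let $V$ be a separable Banach space, let $L\subset V^*$ be $w^*$-compact and let
$\vp>0$. Removing from $L$ all its relatively $w^*$-open subsets of diameter at
most $\vp$ leaves a $w^*$-compact set $s_\vp(L)$. Put $s_\vp^0(L)=L$,
$s_\vp^{\beta+1}(L)=s_\vp(s_\vp^\beta(L))$, and take intersections at limit
ordinals. The \emph{Szlenk index} $\Sz(L)$ is the least $\beta$, if there is
one, such that $s_\vp^\beta(L)=\emptyset$ for all $\vp>0$, and
$\Sz(V)=\Sz(B_{V^*})$. The following facts are immediate from the definition
and the $w^*$-metrizability of $L$.
\begin{enumerate}
\item[(S1)] If $f\in s_{2\vp}(L)$, then $f$ is the $w^*$-limit of a sequence
$(f_i)\subset L$ with $\|f_i-f\|>\vp$ for all $i$. Conversely, the limit of
such a sequence lies in $s_\vp(L)$.
\item[(S2)] The operation $s_\vp^\beta$ preserves inclusions and commutes with
finite unions of pairwise disjoint $w^*$-compact sets. Moreover,
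$s_\vp^\gamma(s_\vp^\beta(L))=s_\vp^{\beta+\gamma}(L)$, and
$s_{r\vp}^\beta(rL)=rs_\vp^\beta(L)$ for $r>0$.
\end{enumerate}
By (S1), the definition by sequences in \cite{Sch} gives the same index. We
also use two standard properties; see \cite{La}, or \cite[Section 2]{Ca2}.
\begin{enumerate}
\item[(S3)] If $V^*$ is separable, then $\Sz(V)=\omega^\alpha$ for some
countable ordinal $\alpha$, and $\Sz(Y)\le\Sz(V)$ whenever $Y$ is isomorphic
to a subspace or a quotient of $V$.
\end{enumerate}

The next lemma says that a set of large index can be separated from a set of
small index.

\begin{lem}\label{L:4.1}
Let $\alpha$ be an ordinal and let $0<\vp<\theta$. Let $L,M\subset B_{V^*}$ be
$w^*$-compact, let $U\subset V^*$ be $w^*$-open, and assume that
\[
s_\vp^{\omega^\alpha}(L)=\emptyset\quad\text{and}\quad
U\cap s_{10\vp}^{\omega^\alpha}(M)\ne\emptyset.
\]
Then there are $v\in B_V$ and $g\in U\cap M$ such that $g(v)>2\vp$ and
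$f(v)<\theta$ for all $f\in L$.
\end{lem}

\begin{proof}
We use induction on $\alpha$, for all $\theta$, $L$, $M$ and $U$ at once.

\smallskip\noindent\emph{The case $\alpha=0$.}
By compactness $L$ is covered by finitely many sets of diameter at most $\vp$.
So there is a finite dimensional subspace $F\subset V^*$ with
$\dist(f,F)\le\vp$ for all $f\in L$. By (S1) there is a sequence $(h_i)$ in
$U\cap M$ with a $w^*$-limit $h$ such that $\|h_i-h\|>5\vp$ for all $i$.

Suppose that for each $i$ there is a $\phi_i\in F$ with $\|h_i-\phi_i\|\le2\vp$.
Along a subsequence, $(\phi_i)$ converges in norm to some $\phi$. Then
$\|h-\phi\|\le2\vp$, and so $\limsup\|h_i-h\|\le4\vp$ along that subsequence, a
contradiction. Hence some $g=h_i$ satisfies $\dist(g,F)>2\vp$. As $F$ is
$w^*$-closed, there is a $v\in B_V$ which is annihilated by $F$ and has
$g(v)>2\vp$. For $f\in L$ we have $f(v)\le\dist(f,F)\le\vp<\theta$.

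\smallskip\noindent\emph{Limit ordinals $\alpha$.}
By compactness, $s_\vp^{\omega^\beta}(L)=\emptyset$ for some $\beta<\alpha$, and
the statement for $\beta$ applies.

\smallskip\noindent\emph{From $\alpha$ to $\alpha+1$.}
Put $\gamma=\omega^\alpha$, $L_j=s_\vp^{\gamma\cdot j}(L)$ and
$M_j=s_{10\vp}^{\gamma\cdot j}(M)$ for $j=0,1,2,\dots$. Then $U$ meets every
$M_j$, and by compactness $L_m=\emptyset$ for some $m\in\N$. Fix
$\eta\in(\vp,\theta)$ and $N\in\N$ with $\eta+m/N<\theta$. We will choose
$v_1,\dots,v_N\in B_V$ one at a time. Writing
\[
U_i=\{g\in U:g(v_l)>2\vp\text{ for all }l\le i\}\quad\text{and}\quad
c_i(f)=\#\{l\le i:f(v_l)\ge\eta\},
\]
we require for $i=0,\dots,N$ that
\begin{equation}\label{E:count}
U_i\cap M_{N-i}\ne\emptyset,\quad\text{and}\quad
c_i\le m-j\text{ on }L_j\text{ for }j=0,\dots,m.
\end{equation}
This is true for $i=0$. Assume it for some $i<N$, and consider the sets on which
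the bound is attained,
\[
H_j=\{f\in L_j:c_i(f)\ge m-j\},\qquad0\le j<m.
\]
They are $w^*$-compact, since $c_i$ is $w^*$-upper semicontinuous. They are
pairwise disjoint, since $c_i=m-j$ on $H_j$. Moreover
$s_\vp^\gamma(H_j)\subset H_j\cap L_{j+1}$, and this set is empty by
\eqref{E:count}. By (S2), the union $H$ of the $H_j$ satisfies
$s_\vp^\gamma(H)=\emptyset$. On the other hand, the $w^*$-open set $U_i$ meets
$M_{N-i}=s_{10\vp}^\gamma(M_{N-i-1})$.

We apply the statement for $\alpha$ to $\eta$, $H$, $M_{N-i-1}$ and $U_i$. It
yields $v_{i+1}\in B_V$ such that $U_{i+1}\cap M_{N-i-1}\ne\emptyset$ and
$f(v_{i+1})<\eta$ for all $f\in H$. Thus $c_{i+1}=c_i=m-j$ on $H_j$, while
$c_{i+1}\le c_i+1\le m-j$ on $L_j\setminus H_j$. This proves \eqref{E:count}
for $i+1$.

Now take $v=\frac1N\sum_{l=1}^Nv_l$ and $g\in U_N\cap M$. Then $g(v)>2\vp$. For
$f\in L$ we have $c_N(f)\le m$, and hence $f(v)\le\eta+m/N<\theta$.
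\end{proof}

\begin{proof}[Proof of Theorem B]
Suppose that $s_{10\vp}^{\omega^\alpha}(B_{V^*})\ne\emptyset$ for some $\vp>0$.
Lemma \ref{L:4.1}, with $L=K$, $M=B_{V^*}$, $U=V^*$ and $\theta=2\vp$, gives
$v\in B_V$ and $g\in B_{V^*}$ with $\|v\|=\sup_{f\in K}f(v)\le2\vp<g(v)$. This is
impossible.
\end{proof}

\section{The Szlenk indices of $W$ and $W^*$}\label{S:5}

We return to the objects $W$, $K$ and $J$ of Section \ref{S:3}.

\begin{prop}\label{P:5.1}
$\Sz(W)=\Sz(X)$.
\end{prop}

\begin{proof}
We first show that, for every $w^*$-compact $L\subset K$ and every $\vp>0$,
\begin{equation}\label{E:push}
J^*\big(s_{10\vp}(L)\big)\subset s_\vp\big(J^*(L)\big).
\end{equation}
Let $a\in s_{10\vp}(L)$. By (S1), $a$ is the $w^*$-limit of a sequence
$(a^i)\subset L$ with $\|a^i-a\|>5\vp$. By Lemma \ref{L:3.1} there is an $N$
with $\|R_Na\|<\vp/5$. Write
\[
a^i-a=R_Na^i+d^i,\quad\text{where }d^i=P_N(a^i-a)-R_Na.
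\]
For large $i$ we have $\|d^i\|<\vp/5$. Since $R_Na^i$ is supported on a chain
and $\|J^*\|\le1$, Lemma \ref{L:3.1} gives
\[
5\vp<4\|J^*R_Na^i\|+\|d^i\|\le4\|J^*a^i-J^*a\|+5\|d^i\|.
\]
Thus $\|J^*a^i-J^*a\|>\vp$ for large $i$. As $J^*$ is $w^*$-continuous,
\eqref{E:push} follows from (S1).

By transfinite induction, \eqref{E:push} implies
$J^*(s_{10\vp}^\beta(K))\subset s_\vp^\beta(B_{X^*})$ for all $\beta$. Hence
$\Sz(K)\le\Sz(X)$. By (S3), $\Sz(X)$ is a power of $\omega$, so Theorem B gives
$\Sz(W)\le\Sz(X)$. The reverse inequality holds because $X$ embeds into $W$.
\end{proof}

\begin{prop}\label{P:5.2}
If $X$ is reflexive, then $\Sz(W^*)=\Sz(X^*)$.
\end{prop}

\begin{proof}
By Proposition \ref{P:3.4}, $X$ and $W$ are the duals of the separable spaces
$X^*$ and $W^*$, and their $w^*$-topologies are the weak topologies. Fix
$\vp>0$. We prove the following by induction on $\beta$.

\smallskip\noindent\textbf{Claim.}
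If $w\in s_{6\vp}^\beta(B_W)$ and $A$ is a finite chain, then there is an
$x\in s_\vp^\beta(4B_X)$ such that the sequences $Jx$ and $w$ agree on $A$.

\smallskip
For $\beta=0$ this follows from Lemma \ref{L:3.3}. If $\beta$ is a limit
ordinal, the sets of suitable $x$ for the smaller ordinals are nonempty, weakly
compact and decreasing, so they have a common point.

Assume the claim for $\beta$, and let $w\in s_{6\vp}^{\beta+1}(B_W)$. By (S1)
there are $w^i\in s_{6\vp}^\beta(B_W)$ which converge weakly to $w$ and satisfy
$\|w^i-w\|>3\vp$. For every $N$ with $\|R_Nw\|<\vp$ we have
\[
\|R_Nw^i\|\ge\|w^i-w\|-\|P_N(w^i-w)\|-\|R_Nw\|>2\vp\quad\text{for large }i.
\]
So, after passing to a subsequence, we find an escaping sequence $(a^i)$ with
$a^i(w^i)>2\vp$. By (A1) we may assume that each $A\cup\supp(a^i)$ is a chain.
The claim for $\beta$ provides $x_i\in s_\vp^\beta(4B_X)$ such that $Jx_i$ and
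$w^i$ agree on this finite chain. We may assume that $(x_i)$ converges weakly to
some $x$. Then $Jx$ and $w$ agree on $A$. Since $(a^i)$ is $w^*$-null,
\[
\|x_i-x\|\ge a^i(Jx_i-Jx)=a^i(w^i)-a^i(Jx)>\vp\quad\text{for large }i.
\]
By (S1), $x\in s_\vp^{\beta+1}(4B_X)$, and the claim is proved.

For $\beta=\Sz(X^*)$ the set $s_\vp^\beta(4B_X)=4s_{\vp/4}^\beta(B_X)$ is empty.
By the claim, $s_{6\vp}^\beta(B_W)$ is empty too. As $\vp$ was arbitrary,
$\Sz(W^*)\le\Sz(X^*)$. The reverse inequality follows from (S3), because $J^*$
maps $W^*$ onto $X^*$.
\end{proof}

\section{A Strategy for Unconditionality}\label{S:6}

A \emph{normalized $w^*$-null tree} in $X^*$ is a family $(f_t)\subset S_{X^*}$,
indexed by the finite subsets of $\N$, such that $f_{t\cup\{k\}}\to0$ in the
$w^*$-topology as $k\to\infty$, for every $t$. Its \emph{branches} are the
sequences $(f_{\{k_1,\dots,k_j\}})_{j\ge1}$ with $k_1<k_2<\dots$. The space $X$
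has the \emph{$w^*$-Unconditional Tree Property} \cite{JZ2} if each such tree has
an unconditional branch. Here a finite or infinite sequence $(f_k)$ is
\emph{$C$-unconditional} if $\|\sum\theta_kb_kf_k\|\le C\|\sum b_kf_k\|$ for all
signs $\theta_k$ and all finitely supported scalars $(b_k)$, and it is
\emph{unconditional} if this holds for some $C$.

We use the theorem of Gale and Stewart \cite{GS} (see also
\cite[Theorem 20.1]{Ke}): in an infinite two player game of perfect information,
with arbitrary sets of moves, one of the players has a winning strategy
provided that every win of Player II is decided after finitely many moves.

\begin{lem}\label{L:6.1}
If $X$ has the $w^*$-Unconditional Tree Property, then there are a strategy
$\tau$ and a $C\in\N$ such that $(f_k)_{k=2}^\infty$ is $C$-unconditional
whenever $(f_k)_{k=1}^\infty$ obeys $\tau$.
\end{lem}

\begin{proof}
For $C\in\N$ consider the following game $G_C$. In round $k$, Player I names a
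finite dimensional subspace of $X$, and Player II answers with an
$f_k\in S_{X^*}$ which vanishes on it. Player II wins if $(f_1,\dots,f_k)$ fails
to be $C$-unconditional for some $k$.

Suppose that Player II has a winning strategy in every $G_C$. Let her follow
the one for $G_1$ until she has won, then start afresh with the one for $G_2$,
and so on. Each phase is finite. So, whatever Player I does, the resulting
sequence is not $C$-unconditional for any $C$. For $k_1<\dots<k_j$ let
$f_{\{k_1,\dots,k_j\}}$ be her $j$th answer when Player I has named the spaces
$X_{k_1},\dots,X_{k_j}$ of Section \ref{S:2}, and let $f_\emptyset\in S_{X^*}$
be arbitrary. Since $f_{\{k_1,\dots,k_j\}}$ vanishes on $X_{k_j}$, this is a
normalized $w^*$-null tree. It has no unconditional branch, contrary to our
assumption.

By the Gale--Stewart Theorem, Player I therefore has a winning strategy in some
$G_C$. For $k\ge0$ let $\rho(f_1,\dots,f_k)$ be the move it prescribes after the
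answers $f_1,\dots,f_k$, and put $\rho(f_1,\dots,f_k)=\{0\}$ if these answers
cannot occur. Define $\tau(f_1,\dots,f_k)=\rho(f_2,\dots,f_k)$ for $k\ge1$. If
$(f_k)_{k=1}^\infty$ obeys $\tau$, then $f_2,f_3,\dots$ are legal answers to
$\rho$, and so they form a $C$-unconditional sequence.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Choose a strategy $\sigma$ satisfying \eqref{E:sigma}. If $X$ has the
$w^*$-Unconditional Tree Property, take $\tau$ and $C$ from Lemma \ref{L:6.1}
and replace $\sigma$ by the pointwise sum $\sigma+\tau$. This preserves
\eqref{E:sigma}. Let $J:X\to W$ be the embedding of Section \ref{S:3}. The basis
$(e_n)$ is shrinking by Proposition \ref{P:3.2}, part (a) is Proposition
\ref{P:5.1}, and part (b) consists of Propositions \ref{P:3.4} and \ref{P:5.2}.

To prove (c), let $a\in K$ and let $(\theta_n)$ be a sequence of signs. Choose
an infinite chain $\{n_1<n_2<\dots\}$ containing $\supp(a)$. By (A2),
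$(y_{n_k})$ obeys $\tau$, so $(y_{n_k})_{k\ge2}$ is $C$-unconditional. For every
finite interval $I$ we get
\[
\Big\|\sum_{n\in I}\theta_na_ny_n\Big\|
\le|a_{n_1}|+C\Big\|\sum_{n\in I,\,n>n_1}a_ny_n\Big\|\le1+C.
\]
Thus $(\theta_na_n)\in(1+C)K$. By the definition of the norm of $W$, the basis
$(e_n)$ is $(1+C)$-unconditional.
\end{proof}

\begin{thebibliography}{FOSZ}

\bibitem[Ba]{Ba} C.~S. Barroso, \emph{Isometric embeddings of Banach spaces under
optimal projection constants}, arXiv:2012.10849.

\bibitem[Bo]{Bo} B.~Bossard, \emph{An ordinal version of some applications of the
classical interpolation theorem}, Fund. Math. \textbf{152} (1997).

\bibitem[Ca1]{Ca1} R.~M. Causey, \emph{Estimation of the Szlenk index of Banach
spaces via Schreier spaces}, Studia Math. \textbf{216} (2013).

\bibitem[Ca2]{Ca2} R.~M. Causey, \emph{The Szlenk index of injective tensor
products and convex hulls}, J. Funct. Anal. \textbf{272} (2017);
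arXiv:1604.07875.

\bibitem[DF]{DF} S.~Dutta and V.~P. Fonf, \emph{On tree characterizations of
$G_\delta$-embeddings and some Banach spaces}, Israel J. Math. \textbf{167}
(2008).

\bibitem[FOSZ]{FOSZ} D.~Freeman, E.~Odell, Th.~Schlumprecht and A.~Zs\'ak,
\emph{Banach spaces of bounded Szlenk index II}, Fund. Math. \textbf{205} (2009).

\bibitem[GS]{GS} D.~Gale and F.~M. Stewart, \emph{Infinite games with perfect
information}, Contributions to the Theory of Games II, Ann. of Math. Studies
\textbf{28}, Princeton, 1953.

\bibitem[GMS]{GMS} N.~Ghoussoub, B.~Maurey and W.~Schachermayer, \emph{Slicings,
selections and their applications}, Canad. J. Math. \textbf{44} (1992).

\bibitem[JR]{JR} W.~B. Johnson and H.~P. Rosenthal, \emph{On $w^*$-basic
sequences and their applications to the study of Banach spaces}, Studia Math.
\textbf{43} (1972).

\bibitem[JZ1]{JZ1} W.~B. Johnson and B.~Zheng, \emph{A characterization of
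subspaces and quotients of reflexive Banach spaces with unconditional bases},
Duke Math. J. \textbf{141} (2008).

\bibitem[JZ2]{JZ2} W.~B. Johnson and B.~Zheng, \emph{Subspaces and quotients of
Banach spaces with shrinking unconditional bases}, Israel J. Math. \textbf{185}
(2011).

\bibitem[Ke]{Ke} A.~S. Kechris, \emph{Classical Descriptive Set Theory},
Springer, 1995.

\bibitem[Ku]{Ku} O.~Kurka, \emph{Zippin's embedding theorem and amalgamations of
classes of Banach spaces}, Proc. Amer. Math. Soc. \textbf{144} (2016);
arXiv:1507.03899.

\bibitem[La]{La} G.~Lancien, \emph{A survey on the Szlenk index and some of its
applications}, Rev. R. Acad. Cienc. Ser. A Mat. (RACSAM) \textbf{100} (2006).

\bibitem[LPR]{LPR} G.~Lancien, A.~Proch\'azka and M.~Raja, \emph{Szlenk indices
of convex hulls}, J. Funct. Anal. \textbf{272} (2017); arXiv:1504.06997.

\bibitem[LT]{LT} J.~Lindenstrauss and L.~Tzafriri, \emph{Classical Banach Spaces
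I}, Springer, 1977.

\bibitem[OS]{OS} E.~Odell and Th.~Schlumprecht, \emph{Trees and branches in
Banach spaces}, Trans. Amer. Math. Soc. \textbf{354} (2002).

\bibitem[OSZ]{OSZ} E.~Odell, Th.~Schlumprecht and A.~Zs\'ak, \emph{Banach spaces
of bounded Szlenk index}, Studia Math. \textbf{183} (2007).

\bibitem[Sch]{Sch} Th.~Schlumprecht, \emph{On Zippin's Embedding Theorem of
Banach spaces into Banach spaces with bases}, Adv. Math. \textbf{274} (2015);
arXiv:1408.3311.

\bibitem[Z]{Z} M.~Zippin, \emph{Banach spaces with separable duals}, Trans. Amer.
Math. Soc. \textbf{310} (1988).

\end{thebibliography}
\end{document}
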